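# One Linear Formula with Two Quantifiers Is a Complete Oracle for Differential Dynamic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article shrinks the oracle in the relative completeness theorem for the uniform substitution calculus of *differential dynamic logic* (dL) to a single formula. The tautologies of a differentially expressive logic can be replaced by the valid instances, at rational $z$, of one fixed formula $\exists x\forall y\,\upsilon(x,y,z)$. Its matrix $\upsilon$ is quantifier-free *linear* real arithmetic with *one unary predicate symbol*. Each proof needs only one instance, and one instance proves any given recursively enumerable set of valid formulas. The result covers formulas with function and predicate symbols, but without program constants, quantifier symbols, or nested differentials. Differential equations, differentials, and function symbols use three fixed axioms per dimension, and premises of unbounded dimension are proved unavoidable. The oracle is optimal: completeness fails without the predicate, without order, without addition, or without an existential quantifier before a universal one, whichever recursively enumerable valid axioms are added.

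## 1 Introduction

*Differential dynamic logic* (dL) [2,3] expresses correctness properties of hybrid systems. No effective calculus proves all its valid formulas, so completeness is measured relative to an oracle, following Cook [4]. Platzer's uniform substitution calculus [1] replaces the axiom schemata of dL by concrete formulas. Its main theorem states completeness relative to every *differentially expressive* logic $L$. This requires an equivalent in $L$ for every dL formula, and proofs of those equivalences for differential equations.

The examples given in [1] are the first-order logic of differential equations and discrete dynamic logic. Both have modalities, nonlinear arithmetic, and arbitrarily many quantifier alternations. The completeness proof also introduces fresh predicate symbols and leaves all valid first-order formulas over them to the oracle. The calculus is small, but its oracle is as intricate as dL itself.

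This article carries the passage from schemata to concrete formulas over to the oracle. It constructs one formula
$$U(z)\ \equiv\ \exists x\,\forall y\ \upsilon(x,y,z)$$
of linear arithmetic with one unary predicate symbol. From a formula $\phi$ it computes a rational $q$ such that $U(q)$ is valid iff $\phi$ is, and such that $\phi$ is provable from $U(q)$ and fixed axioms. Matching lower bounds determine exactly which quantifier prefixes give complete oracles.

There are two difficulties. The negation of $U(q)$ has only one universal variable, so it cannot directly say even that a set is downward closed. The reduction also has to be *proved in the calculus*, which has neither a least upper bound axiom nor a choice principle for Skolemization. The solution first extracts least upper bounds from the oracle. It then places a copy of the real field on a Cantor set, whose tuples are coded by linear combinations.

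Later work has extended completeness relative to differentially expressive logics to uniform substitution for games [5] and has axiomatized differential equations by fixpoints [6]. It has also removed the oracle for invariants [7], compact initial value problems [8], and robust reachability [9]. I know of no relative completeness theorem for dL that bounds the quantifier structure of its oracle.

The closest results on the oracle language concern its complexity. Presburger arithmetic with a unary predicate is $\Pi^1_1$-complete [10]. Horbach, Voigt, and Weidenbach [11] prove $\Sigma^1_1$-hardness of satisfiability for linear real arithmetic with a unary predicate and one quantifier alternation. Corollary 7 raises this to $\Sigma^2_1$-completeness with two variables.

Several ingredients are classical. Naming subformulas by predicates is the idea of Scott's normal form [12]. Cantor sets have been used to interpret arithmetic in expansions of the reals [13]. The digit functions below solve functional equations in the style of de Rham [14]. Compressing an enumerable theory into one axiom with auxiliary predicates goes back to Kleene and to Craig and Vaught [15].

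Section 2 fixes the logic and its calculus, and Section 3 lists the fixed axioms. Section 4 develops the reductions, from which Section 5 concludes completeness and optimality. The longer proofs are in Appendix A.

## 2 Differential Dynamic Logic

### 2.1 Syntax and Semantics

Syntax and semantics are those of [1]. Terms are built from variables, rational literals, $+$, $\cdot$, function symbols, and differentials $(\theta)'$. Literals do not count as function symbols. Hybrid programs are built from assignments $x:=\theta$, tests $?\chi$, and differential equation systems $\bar x'=\bar\theta\,\&\,\chi$ by $\cup$, $;$ and ${}^*$. Formulas extend first-order real arithmetic by predicate symbols and the modalities $[\alpha]$ and $\langle\alpha\rangle$.

Function symbols denote arbitrary $C^\infty$ functions, and predicate symbols denote arbitrary relations on $\mathbb R$. Differential symbols $x'$ are variables, and $\bar x'=\bar\theta$ holds at all times of an evolution, including time 0. A formula is *valid* if it is true in all states of all interpretations.

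**Definition 1 (Plain formulas).** A formula is *plain* if it has no program constants or quantifier symbols, and no differential or differential symbol occurs inside a differential. It is *first-order* if it is plain and has no modalities or differentials. It is *relational* if it is first-order and has no function symbols.

The induction in the completeness proof of [1] likewise has no case for program constants or for quantifier symbols applied to modal formulas.

**Definition 2 (Linear matrices).** Fix a unary predicate symbol $p$. A *linear matrix* is a Boolean combination of atoms $\lambda\ge0$ and $p(\lambda)$, where the $\lambda$ are affine terms with rational coefficients. It is *guarded* if each $p(\lambda)$ is conjoined with inequalities that exclude $-1<\lambda<0$.

### 2.2 Proof Calculus

Write $\Gamma\vdash\phi$ if $\phi$ is provable from the premises $\Gamma$ in the calculus of [1]. That calculus includes its vectorial differential equation axioms, renaming, real arithmetic, and first-order logic with equality for all variables. Its rule US concludes $\sigma(\phi)$ from $\phi$ for admissible uniform substitutions $\sigma$, and may be applied to premises. Admissibility is checked with the syntactic free and bound variables of [1], so proof checking is effective. Valid premises have valid conclusions [1].

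The calculus proves all instances of the axioms of propositional dynamic logic and allows replacement of equivalents. In particular, it provides the following principles and their duals for boxes:

- **(unfold)** $\langle\alpha^*\rangle\chi\leftrightarrow\chi\lor\langle\alpha\rangle\langle\alpha^*\rangle\chi$.
- **(ind)** From $\chi\lor\langle\alpha\rangle\xi\to\xi$ infer $\langle\alpha^*\rangle\chi\to\xi$.

By the vacuity axiom V, (ind) also works under hypotheses whose free variables $\alpha$ does not bind.

The calculus also proves *stuttering* $[x:=x]\chi\leftrightarrow\chi$. This follows from the assignment axiom by splitting the variable vector of $p(\bar x)$, as [1] does for its equational assignment axiom. If $p(\bar x)$ is instead read as an indivisible quantifier symbol, stuttering should be counted as one axiom of the calculus.

Plain formulas can be used as predicates. For a formula $\chi$ with designated variables $\bar v$, and fresh $\bar w$, put
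$$\chi(\bar\theta)\ \equiv\ \exists\bar w\,\big(\bar w=\bar\theta\land\exists\bar v\,(\bar v=\bar w\land\chi)\big).$$
Substituting $\chi(\cdot)$ for a predicate symbol is admissible once bound variables have been renamed away from the other free variables of $\chi$.

Moreover $\vdash\chi(\bar v)\leftrightarrow\chi$. Indeed, this is a first-order theorem when $\chi$ is an atom $\pi(\bar v)$. Substitute $[v_1:=\cdot_1]\cdots[v_k:=\cdot_k]\chi$ for $\pi$ and apply stuttering.

Hence first-order arguments about sets and functions *definable* by plain formulas with parameters can be carried out in the calculus. The assignment axiom gives $\langle v:=\theta\rangle\chi\leftrightarrow\chi(\theta)$.

## 3 Axioms for Flows, Differentials, and Smoothness

Differential expressiveness assumes that differential equations can provably be traded for oracle formulas. This section replaces that assumption by the set $\mathcal A$ of concrete formulas in Figure 1. There are three for each dimension $n\ge1$, and they merely spell out the semantics. Vectors carry the maximum norm.

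> **FL$_n$** $\quad\mathrm{Max}(\Phi)\ \land\ \Big(\langle\bar x'=f(\bar x)\,\&\,p_1(\bar x,\bar x')\rangle\,p_2(\bar x,\bar x')\ \leftrightarrow$
> $\qquad\exists t\,\exists\bar y\,\big(\Phi(\bar x,t,\bar y)\land p_2(\bar y,f(\bar y))\land\forall s\,\forall\bar u\,(s\le t\land\Phi(\bar x,s,\bar u)\to p_1(\bar u,f(\bar u)))\big)\Big)$
>
> **DF$_n$** $\quad y=(f(\bar x))'\ \leftrightarrow\ \forall\varepsilon{>}0\,\exists\delta{>}0\,\forall h\,\big(|h|<\delta\to|f(\bar x+h\bar x')-f(\bar x)-hy|\le\varepsilon|h|\big)$
>
> **SM$_n$** $\quad\mathrm{Sm}(g)$ with $y=f(\bar x)$ substituted for $g(\bar x,y)$
>
> *Figure 1: The axioms $\mathcal A$.*

In the *flow axiom* FL$_n$, the symbol $f$ is a vector of $n$ function symbols, and
$$\Phi(\bar a,t,\bar y)\equiv\exists\bar x\,\exists\tau\,\big(\bar x=\bar a\land\tau=0\land\langle\bar x'=f(\bar x),\tau'=1\rangle(\tau=t\land\bar x=\bar y)\big).$$
The first-order sentence $\mathrm{Max}(r)$ says that, for every $\bar a$, the relation $r(\bar a,\cdot,\cdot)$ is the graph of a function $w$ with these properties:

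- Its domain is an interval with least element 0 and no greatest element.
- $w(0)=\bar a$ and $w'=f(w)$, in $\varepsilon$-$\delta$ form and one-sided at 0.
- If its domain is bounded, then $w$ is unbounded.

The *differential axiom* DF$_n$ identifies differentials with directional derivatives.

The *smoothness axiom* SM$_n$ bounds finite differences. Put $N(k)\equiv\langle(k:=k-1)^*\rangle k=0$, which defines $\mathbb N$, and let $y:=*$ abbreviate $y'=1\cup y'=-1$. Then $\mathrm{Sm}(g)$ is
$$\forall k\,\forall R\,\Big(N(k)\to\exists M\,\forall\bar x\,\forall\bar h\,\forall t\,\big(|\bar x|\le R\land|\bar h|\le t\land0<t\le1\to[\beta](j=k+1\to|s|\,t\le M)\big)\Big),$$
where $\beta$ is the program
$$j:=0;\,s:=0;\,c:=1;\ \big(y:=*;\ ?g(\bar x+j\bar h,y);\ s:=(j+1)(s+cy);\ c:=(j-k)c;\ j:=j+1;\ M:=Mt\big)^*.$$

**Lemma 1 (Soundness).** *The axioms $\mathcal A$ are valid. In each interpretation, $\Phi$ defines the only relation satisfying $\mathrm{Max}$. The graph of an arbitrary function $\mathbb R^n\to\mathbb R$ satisfies $\mathrm{Sm}$ iff the function is smooth.*

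## 4 Oracle Reduction Lemmas

The first reduction is a preparatory argument by implicit definitions. Fresh predicate symbols name the behavior of programs, and uniform substitution later replaces the names by their meanings.

**Lemma 2 (Relational form).** *From a plain formula $\phi(z)$ with no free variable other than $z$, one can compute a relational formula $G(z)$ of the same kind such that, for every rational $q$:*

1. *$G(q)$ is valid iff $\phi(q)$ is valid;*
2. *$\mathcal A\cup\{G(q)\}\vdash\phi(q)$.*

*The axioms $\mathcal A$ are not needed if $\phi$ has no differential equations, differentials, or function symbols.*

The remaining reduction needs suprema inside the calculus. Two fixed oracle sentences supply them. They lay out the successive magnifications of a Dedekind cut along the real line, so that one universal variable can inspect the cut at every scale.

**Lemma 3 (Least upper bounds).** *There are valid sentences $\mathrm{Arch}\equiv\exists x\forall y\,\psi_A$ and $\mathrm{Ded}\equiv\exists x\forall y\,\psi_D$, with guarded linear matrices, from which the calculus proves that every nonempty definable set that is bounded above has a least upper bound.*

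The central reduction removes multiplication, all predicates but one, and all quantifiers but two. A linear sentence with one universal variable can force a predicate to be exactly a Cantor set. Compactness of that set then forces a field coded on it to be $\mathbb R$.

**Lemma 4 (Two quantifiers).** *From a relational formula $G(z)$ with no other free variable, one can compute an integer $b$ and a guarded linear matrix $\psi(x,y,z)$ such that, for all integers $k\ge1$:*

1. *$\exists x\forall y\,\psi(x,y,b^{-k})$ is valid iff $G(2^{-k})$ is valid;*
2. *$\{\mathrm{Arch},\ \mathrm{Ded},\ \exists x\forall y\,\psi(x,y,b^{-k})\}\vdash G(2^{-k})$.*

*The matrix has integer coefficients, and $z$ occurs only in its inequalities.*

## 5 Completeness and Optimality

### 5.1 Completeness

Lemmas 2–4 already give completeness relative to two-quantifier sentences. Applying them once more, to an interpreter for such sentences, makes the matrix independent of the formula to be proved.

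**Theorem 5 (Relative completeness).** *There is a fixed linear matrix $\upsilon(x,y,z)$ with the following property, where $U(q)\equiv\exists x\forall y\,\upsilon(x,y,q)$. From an index of a recursively enumerable set $\Gamma$ of plain formulas, one can compute a rational $q$ such that:*

1. *$U(q)$ is valid iff all formulas in $\Gamma$ are valid;*
2. *$\mathcal A\cup\{U(q)\}\vdash\phi$ for every $\phi\in\Gamma$.*

*In particular, every valid plain formula is provable from $\mathcal A$ and one valid instance of $U$. For formulas without differential equations, differentials, and function symbols, $\mathcal A$ is not needed.*

*Proof.* Effectively enumerate the linear matrices $\psi_0,\psi_1,\dots$ in $x,y$ with integer coefficients, and the recursively enumerable sets $W_1,W_2,\dots\subseteq\mathbb N$. Consider a deterministic register machine with read-only inputs $x,y,z,i$ that works as follows:

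- It doubles a copy of $z$ until it reaches 1, which finds $k$ if $z=2^{-k}$.
- It counts up to $i$, and then enumerates $W_k$ until $i$ appears.
- It evaluates $\psi_i(x,y)$ by branching on $a_1x+a_2y+a_3\ge0$ and $p(a_1x+a_2y+a_3)$ for integer registers $a_j$.
- It halts with $r=1$ if $\psi_i(x,y)$ is true and with $r=0$ otherwise.

Let $\mu$ be a hybrid program without differential equations that initializes the registers and whose runs are the halting computations. Put
$$\Omega(z)\equiv\forall i\,\exists x\,\forall y\,[\mu]\,r=1.$$
Then $\Omega(2^{-k})$ holds in an interpretation iff $\exists x\forall y\,\psi_i$ holds there for all $i\in W_k$.

Moreover, for each $\ell\in W_k$,
$$\vdash\ \Omega(2^{-k})\to\exists x\forall y\,\psi_\ell.\tag{1}$$
To see this, fix truth values for the atoms of $\psi_\ell$ that make it false. They determine a finite computation on $z=2^{-k}$, $i=\ell$ that ends with $r=0$. Assuming the corresponding literals, the program axioms and (unfold) replay this computation step by step. Case distinction proves $z=2^{-k}\land i=\ell\land\neg\psi_\ell\to\langle\mu\rangle r=0$, which gives (1).

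Apply Lemmas 2 and 4 to $\Omega$, obtaining $b$ and $\psi_\Omega(x,y,z)$. Define
$$\upsilon\equiv\big(p(-\tfrac13)\land\psi_A\big)\lor\big(\neg p(-\tfrac13)\land p(-\tfrac23)\land\psi_D\big)\lor\big(\neg p(-\tfrac13)\land\neg p(-\tfrac23)\land\psi_\Omega\big).$$
The three matrices are guarded, so they do not depend on $p$ in $(-1,0)$. Thus $U(q)$ is valid iff Arch, Ded, and $\exists x\forall y\,\psi_\Omega(x,y,q)$ all are. Each of these three is provable from $U(q)$: substitute
$$\cdot=c\ \lor\ \big(\neg(-1<\cdot<0)\land p(\cdot)\big)$$
for $p(\cdot)$, with $c=-\frac13,-\frac23,-\frac12$, respectively. Consequently $U(b^{-k})$ is valid iff $\Omega(2^{-k})$ is, and it proves Arch, Ded, and $\Omega(2^{-k})$.

Now let $\phi\in\Gamma$. Apply Lemmas 2 and 4 to its universal closure, with exponent 1, and clear denominators in the inequalities. This computes an index $\ell(\phi)$ such that $\exists x\forall y\,\psi_{\ell(\phi)}$ is valid iff $\phi$ is. Together with $\mathcal A$, Arch, and Ded, that sentence proves $\phi$. Compute $k$ with $W_k=\{\ell(\phi):\phi\in\Gamma\}$ and put $q=b^{-k}$. Both claims follow, using (1). ∎

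This replaces the sufficient condition of [1] by an exact criterion. It also shows that effective axiom schemata never prove more plain formulas than one further concrete axiom does.

**Corollary 6 (Oracles).**

1. *The calculus of [1] is complete for plain formulas relative to a logic $L$ iff the tautologies of $L$ prove $\mathcal A$ and the valid instances of $U$.*
2. *Every dL formula, plain or not, that is provable from valid plain formulas is provable from $\mathcal A$ and one valid instance of $U$.*
3. *For every sound effective calculus for dL, all its plain theorems are provable from $\mathcal A$ and one valid instance of $U$.*

*Proof.* For the first claim, $\mathcal A$ and the valid instances of $U$ are valid plain formulas, which gives necessity. Theorem 5 gives sufficiency. For the other claims, apply Theorem 5 to the premises of the proof and to the plain theorems of the calculus, respectively. ∎

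**Corollary 7 (Complexity).** *The set of rationals $q$ for which $U(q)$ is valid is $\Pi^2_1$-complete, and so is validity of plain formulas.*

*Proof.* Validity of $U(q)$ has one universal quantifier over sets of reals, followed by quantifiers over reals. So it is $\Pi^2_1$.

For hardness, code subsets of $\mathbb N$ by the reals in $[0,1)$ whose base-4 digits are 0 or 1. Loops that shift digits define both this set of codes and the membership relation. Together with $N$, this translates second-order arithmetic into dL using only assignments, tests, and loops. A universally quantified set of sets becomes a predicate symbol. So plain validity is $\Pi^2_1$-hard, and Theorem 5 reduces it to validity of instances of $U$. ∎

### 5.2 Optimality

None of the features of $U$ can be dropped. This remains so if the weakened oracles are combined, further axioms are added, and only formulas without uninterpreted symbols are to be proved.

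**Theorem 8 (Optimality).** *Let $L$ consist of the relational sentences that meet at least one of these conditions:*

- *(a) The sentence is prenex with a prefix in $\forall^*\exists^*$.*
- *(b) It has no predicate symbols.*
- *(c) Its terms are affine and its only comparisons are equations.*
- *(d) Its terms are variables or literals and its predicate symbols are unary.*

*For every recursively enumerable set $\Gamma$ of valid dL formulas, some valid formula without differential equations or uninterpreted symbols is not provable from $\Gamma$ and the tautologies of $L$.*

**Corollary 9 (Prefix classification).** *Let $\Pi$ be a set of quantifier prefixes. Let $L_\Pi$ consist of the prenex relational sentences with a prefix in $\Pi$, over linear or polynomial arithmetic and any signature with a predicate symbol of positive arity. The calculus with $\mathcal A$ is complete for plain formulas relative to $L_\Pi$ iff some prefix in $\Pi$ has an $\exists$ to the left of a $\forall$.*

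*Proof.* If there is such a prefix, pad $U(q)$ with vacuous quantifiers and write $r(\lambda,\dots,\lambda)$ for $p(\lambda)$, where $r$ is an available predicate symbol. Rule US recovers $U(q)$, so Theorem 5 applies. Otherwise $\Pi\subseteq\forall^*\exists^*$, and Theorem 8 applies. ∎

Some premises about differential equations are needed in arbitrarily high dimension, however strong the rest of the oracle is.

**Theorem 10 (Dimension).** *Let $d\ge0$ and $\theta=1+x_1^2+\dots+x_{d+1}^2$. The valid formula*
$$\bar x=0\ \to\ \langle x_1'=\theta,\dots,x_{d+1}'=\theta\rangle\,x_1>0$$
*is not provable in the calculus of [1] from valid formulas whose differential equation systems all have dimension at most $d$.*

For $d=0$, this shows that completeness relative to discrete dynamic logic depends on additional axioms, such as the Euler axiom of [3].

## 6 Conclusions

Uniform substitution lets a single concrete formula serve as the oracle for dL. All that remains noneffective is the question of which rational numbers make that formula valid. Expressiveness, multiplication, and further quantifiers are unnecessary, while the predicate, order, addition, and the alternation $\exists\forall$ are each necessary.

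Two limits remain. For formulas that are not plain, Corollary 6 only transfers existing proofs to the new oracle and does not assert completeness. The classification also leaves open oracles over the bare order with predicates of higher arity.

## A Proofs

Besides Tarski's quantifier elimination and the uniqueness of the complete ordered field, the proofs use the following results.

**Picard–Lindelöf [16].** For smooth $f$, the problem $w'=f(w)$, $w(0)=\bar a$ has a unique maximal forward solution $w:[0,T)\to\mathbb R^n$. All forward solutions are restrictions of it, and it is unbounded if $T<\infty$.

**Burgess–Gurevich [17].** It is decidable whether a first-order sentence with $\le$ and unary predicate symbols holds in $(\mathbb R,\le)$ for all interpretations of those symbols.

### Proof of Lemma 1

The formula $\Phi$ defines the maximal solutions, which satisfy Max. Any function as in Max restricts a maximal solution to some $[0,T')$. If $T'<T$, it would be bounded on a bounded domain, so $T'=T$. The equivalence in FL$_n$ is then the semantics of differential equations, and DF$_n$ is the semantics of differentials.

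Let $g$ be the graph of a function $f$. After $j$ rounds of $\beta$, the variable $M$ has been multiplied by $t^j$, and
$$c=(-1)^j\,j!\binom kj,\qquad s=j!\sum_{i<j}(-1)^i\binom ki f(\bar x+i\bar h).$$
So $\mathrm{Sm}(g)$ says that, for all $k$ and $R$, the $k$-th difference of $f$ with step $\bar h$ is bounded by a constant times $|\bar h|^k$ for $|\bar x|\le R$ and $0<|\bar h|\le1$. Smooth functions have this property.

Conversely, the case $k=1$ makes $f$ continuous. Its mollifications satisfy the difference bounds, uniformly in the mollification radius up to 1. Letting $\bar h\to0$ bounds their $k$-th directional derivatives locally uniformly. Polarization then bounds all their partial derivatives of order $k$. By Arzelà–Ascoli, $f$ is smooth. ∎

### Proof of Lemma 2

Call a formula $\chi$ *reducible* if there are plain formulas $\bar\rho$, each read as a predicate of all its free variables, fresh predicate symbols $\bar r$, a first-order sentence $\mathrm{Def}(\bar r)$, and a first-order formula $F(\bar r)$ such that:

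- $\mathcal A\vdash\mathrm{Def}(\bar\rho)$ and $\mathcal A\vdash\chi\leftrightarrow F(\bar\rho)$;
- every interpretation satisfying $\mathrm{Def}(\bar r)$ interprets each $r_i$ as the relation defined by $\rho_i$.

First-order combinations of reducible formulas are reducible, by concatenating the lists. A formula is also reducible if it provably satisfies a first-order condition, over reducible formulas, that has only one solution in each interpretation. In that case, append the formula to $\bar\rho$ and the condition to Def.

Let $\bar x$ list the variables of $\phi$, including the differential symbols that its differentials and differential equations involve. Call a program $\alpha$ *reducible* if there is a reducible $\rho_\alpha$ such that, for a fresh predicate symbol $\pi$,
$$\mathcal A\vdash\ \langle\alpha\rangle\pi(\bar x)\leftrightarrow\exists\bar y\,\big(\rho_\alpha(\bar x,\bar y)\land\pi(\bar y)\big).\tag{2}$$
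By US and renaming, (2) extends to all plain postconditions, with parameters outside $\bar x$. A simultaneous induction shows that all subformulas and subprograms of $\phi$ are reducible.

**Formulas.** In an atom, name each differential $(\theta)'$ by a quantified variable $y$, and eliminate $y=(\theta)'$ by DF$_n$. This instance is admissible when all variables of $\theta$ are taken as arguments of $f$. Connectives and quantifiers are immediate. Modalities follow from (2) and duality.

**Assignments, tests, choices, and compositions.** Their axioms give (2), with $\rho_\alpha$ a first-order combination of formulas that are already reducible.

**Differential equations.** Instantiate $f,p_1,p_2$ in FL$_n$ by the right-hand side, the evolution domain, and $\pi$. The variables that do not evolve are parameters. The resulting instance of $\Phi$ is reducible, because Max determines it uniquely for all parameter values. The second conjunct gives (2).

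**Loops.** For a fresh variable $n$, put
$$R(n,\bar x,\bar y)\equiv\langle(\alpha;n:=n-1)^*\rangle(n=0\land\bar x=\bar y).$$
By (unfold) and (2) for $\alpha$,
$$R(n,\bar x,\bar y)\leftrightarrow(n=0\land\bar x=\bar y)\lor\exists\bar u\,\big(\rho_\alpha(\bar x,\bar u)\land R(n-1,\bar u,\bar y)\big).\tag{3}$$
By (ind), $R(n,\bar x,\bar y)\to n\ge0$. These two conditions determine $R$ over the reals, by induction on the integer part of $n$. So $\rho_{\alpha^*}\equiv\exists n\,R$ is reducible.

Let $\xi$ be the right side of (2) for $\alpha^*$. Equivalence (3) gives $\pi(\bar x)\lor\langle\alpha\rangle\xi\to\xi$, so (ind) gives $\langle\alpha^*\rangle\pi(\bar x)\to\xi$.

Conversely, the formula $\pi(\bar y)\to\langle\alpha^*\rangle\pi(\bar x)$ follows from $n=0\land\bar x=\bar y$. It also follows from its own diamond along $\alpha;n:=n-1$, by (2) for $\alpha$ and (unfold). By (ind) it follows from $R$. This proves (2) for $\alpha^*$.

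**Conclusion.** Let $G_0(z)$ be $\mathrm{Def}(\bar r)\to F(\bar r)$ for $\phi$, universally closed except for $z$. If $\phi(q)$ is valid, so is $G_0(q)$, because Def forces the intended meaning of $\bar r$. Conversely, substituting $\bar\rho$ for $\bar r$ proves $\phi(q)$ from $G_0(q)$ and $\mathcal A$. The construction introduces no function symbols.

If $G_0$ has function symbols $f_i$, unnest them so that they occur only in atoms $y=f_i(\bar u)$. Replace these atoms by $g_i(\bar u,y)$ for fresh $g_i$. Add the hypotheses that each $g_i$ is the graph of a total function and, for positive arity, satisfies $\mathrm{Sm}(g_i)$. Call the resulting implication $\phi_1(z)$.

By Lemma 1, $\phi_1(q)$ is valid iff $G_0(q)$ is. It proves $G_0(q)$ by US and SM$_n$. Since $\phi_1$ has no function symbols, the construction above turns it into the required relational $G$. The axioms $\mathcal A$ were used only for differential equations, differentials, and function symbols. ∎

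### Proof of Lemma 3

By (unfold), $N(n)\leftrightarrow n=0\lor N(n-1)$. Rule (ind) gives induction over $N$ for all plain formulas. Induction proves that elements of $N$ are nonnegative and that distinct elements differ by at least 1. Abbreviate
$$Q(\lambda)\equiv\lambda\ge0\land p(\lambda),\qquad\mathrm{Nat}(\lambda)\equiv\lambda\ge0\land p(-\lambda-1).$$

**The sentence Arch.** Let $\neg\psi_A$ be
$$(0\le x<1\to Q(x))\land(Q(x)\to Q(x+1))\land y\ge0\land\neg Q(y).$$
Since $\mathbb R$ is Archimedean, $\forall x\exists y\,\neg\psi_A$ is unsatisfiable, so Arch is valid. Substitute $\exists n\,(N(n)\land n\le\cdot<n+1)$ for $p(\cdot)$. The first two conjuncts become provable. Hence Arch proves that each $y\ge0$ has an integer part in $N$, which is unique.

**The sentence Ded.** Consider these clauses:

1. For $x\ge0$: $\mathrm{Nat}(x)\leftrightarrow x=0\lor\mathrm{Nat}(x-1)$.
2. For $x\ge0$, there is $y$ with $\mathrm{Nat}(y)$ and $y\le x<y+1$ such that the following holds. Put $t=x-y$, and put $d=1$ if $Q(y+\frac12)$ and $d=0$ otherwise. If $d=1$ and $t<\frac12$, then $Q(x)$. If $d=0$ and $t\ge\frac12$, then $\neg Q(x)$. In the other cases, $Q(x)\leftrightarrow Q(y+1+2t-d)$.
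3. For $x\in[0,1)$, there is $y\in[0,1)$ with $Q(x)\land Q(y)\land x<y$ or with $\neg Q(x)\land\neg Q(y)\land y<x$.
4. There is $y\in[0,1)$ with $\neg Q(y)$.

Let $\neg\psi_D$ impose the bodies of clauses 1 and 2 when $x\ge0$, that of clause 3 at $x+1$ when $-1\le x<0$, and that of clause 4 when $x<-1$. Then $\forall x\exists y\,\neg\psi_D$ is equivalent to the conjunction of the clauses.

**Validity of Ded.** Suppose the clauses hold over $\mathbb R$. Clause 1 makes Nat define $\mathbb N$. Let $d_n$ be the truth value of $Q(n+\frac12)$, and put $\gamma_n=\sum_{i\ge0}d_{n+i}2^{-i-1}$, so that $\gamma_{n+1}=2\gamma_n-d_n$.

Let $t\in[0,1)$ with $t\ne\gamma_n$. In the first two cases of clause 2, $Q(n+t)$ holds iff $t<\gamma_n$. In the other cases, the question passes to $(n+1,2t-d_n)$, and the difference $t-\gamma_n$ doubles. It cannot double forever. Thus, for $t\in[0,1)$ other than $\gamma_0$, $Q(t)$ holds iff $t<\gamma_0$. Clause 4 gives $\gamma_0<1$, and then clause 3 fails at $x=\gamma_0$. So Ded is valid.

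**Least upper bounds.** Argue in the calculus. Suppose a nonempty definable set is bounded above but has no least upper bound. Choose an upper bound $u$ and a number $l$ that is not one. Let $L(t)$ say that $l+t(u-l)$ is not an upper bound. Then $L$ is downward closed, contains 0 but not 1, and has no greatest element. Its complement has no least element.

The bisection program
$$\gamma\equiv h:=h/2;\ \big((?L(a+h);\,a:=a+h)\ \cup\ ?\neg L(a+h)\big)$$
computes a total function $g$ on pairs $(a,h)$. Consider the formula
$$\langle(\gamma;n:=n-1)^*\rangle(n=0\land a=a_*\land h=h_*).$$
It implies $n\ge0$ by (ind). By (unfold) and induction over $N$, it defines functions $g^n$ with $g^0=\mathrm{id}$ and $g^{n+1}=g^n\circ g$. Another induction gives $g^{n+1}=g\circ g^n$. Put $(a_n,h_n)=g^n(0,1)$, so that $h_n>0$.

Define $p$ by letting Nat be $N$ and by putting
$$Q(n+t)\ \text{ iff }\ L(a_n+th_n)\qquad(n\in N,\ 0\le t<1).$$
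By Arch, this defines $Q$ on all nonnegative numbers. Clause 1 holds for $N$. Clause 2 follows from downward closure and the identity
$$a_n+th_n=a_{n+1}+(2t-d)h_{n+1}.$$
Clauses 3 and 4 hold because $Q$ agrees with $L$ on $[0,1)$. This contradicts the corresponding US instance of Ded. ∎

### Digit Expansions

Fix $n\ge2$, $m=2^n$, and $b=2m^2$. For nonempty $\Delta\subseteq\{0,\dots,b-2\}$, the formula $K_\Delta$ constructed below defines the reals in $[0,1)$ whose base-$b$ digits all lie in $\Delta$. Put
$$K=K_{\{0,1\}},\quad Z=K_{\{0,\dots,m-1\}},\quad\Delta_*=\{0,m,2m,\dots,b-m\},\quad\mathrm{code}(\bar u)=\sum_{j=1}^n2^{j-1}u_j.$$

**Lemma 11 (Digits).** *The following are provable from Arch and Ded.*

- *(a) $K_\Delta\subseteq[0,1)$ and $K_\Delta(x)\leftrightarrow\bigvee_{d\in\Delta}K_\Delta(bx-d)$. If $0\in\Delta$, then $K_\Delta(0)$.*
- *(b) Let the $c_i$ be natural numerals, and let $\Delta$ contain all sums $\sum c_id_i$ with $d_i\in\Delta_i$. If $u_i\in K_{\Delta_i}$, then $\sum c_iu_i\in K_\Delta$.*
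- *(c) Each $x\in[0,1)$ is a sum $y+w$ with $y\in Z$ and $w\in K_{\Delta_*}$.*
- *(d) The map $\mathrm{code}$ is a bijection $K^n\to Z$.*
- *(e) There is a definable strictly increasing map $\iota:[0,1)\to K$ with $\iota(\frac12)=\frac1b$ and $\iota(r/2)=\iota(r)/b$.*

*Proof.* All sets in this proof are definable, and all reasoning is in the calculus, using Lemma 3. For a numeral $B\ge2$ and $x\in[0,1)$, finite case distinction defines $d_B(x)=\lfloor Bx\rfloor$ and $T_Bx=Bx-d_B(x)$. Put
$$S_{B,d}\equiv{?(d\le Bx<d+1)};\ x:=Bx-d,\qquad K_\Delta(x)\equiv\Big[\big(\textstyle\bigcup_{d<b}S_{b,d}\big)^*\Big]\bigvee_{d\in\Delta}d\le bx<d+1.$$
Unfolding gives the first two claims of (a). Three tools give the rest.

*Doubling.* Suppose a bounded set contains, along with each element $\delta$, an element that is at least $2\delta$. Then it has no positive element. Otherwise, an element above half its supremum gives a contradiction.

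*Coinduction.* Let $X\subseteq[0,\infty)$ be bounded, and suppose each $x\in X$ has a $d\in\Delta$ with $bx-d\in X$. Then $X\subseteq K_\Delta$. Indeed, if $X$ is nonempty, its supremum $s$ satisfies $bs\le b-2+s$, so $s<1$. Therefore $d=d_b(x)$. So $X$ is an invariant of the loop in $K_\Delta$ and implies its postcondition.

*Digit functions.* For $e:\{0,\dots,B-1\}\to\{0,\dots,b-2\}$, there is a definable $F_e:[0,1)\to[0,1]$ with
$$b\,F_e(x)=e(d_B(x))+F_e(T_Bx).\tag{4}$$
To construct it, put
$$Y(x,y)\equiv\Big\langle\big(\textstyle\bigcup_{d<B}(S_{B,d};\ y:=by-e(d))\big)^*\Big\rangle\,y<0.$$
By (ind), $Y(x,y)\to y<1$. By (unfold), for $x\in[0,1)$,
$$Y(x,y)\leftrightarrow y<0\lor Y\big(T_Bx,\,by-e(d_B(x))\big).$$
So $F_e(x)=\sup\{y:Y(x,y)\}$ lies in $[0,1]$ and satisfies (4). By coinduction, its values lie in $K_\Delta$, where $\Delta$ is the range of $e$.

Coinduction applied to $\{0\}$ completes (a). Applied to the set of all sums $\sum c_iu_i$, it proves (b).

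For (c), take $B=b$, $e(d)=d\bmod m$, and $e'(d)=d-e(d)$. By (4), passing from $x$ to $T_bx$ multiplies $|x-F_e(x)-F_{e'}(x)|$ by $b$. By doubling, this quantity vanishes.

For (d), the map code takes values in $Z$ by (b). Let $e_j(d)$ be the binary digit of weight $2^{j-1}$ in $d$. The same doubling argument on $Z$ gives $x=\mathrm{code}(F_{e_1}(x),\dots,F_{e_n}(x))$, so code is onto.

For injectivity, write $b\bar u=\bar\varepsilon+\bar u^+$ with $\bar\varepsilon\in\{0,1\}^n$ and $\bar u^+\in K^n$. Then
$$b\,\mathrm{code}(\bar u)=\mathrm{code}(\bar\varepsilon)+\mathrm{code}(\bar u^+),\qquad0\le\mathrm{code}(\bar u^+)<1.$$
So $\mathrm{code}(\bar u)$ determines $\bar\varepsilon$ and $\mathrm{code}(\bar u^+)$. Two tuples with equal codes therefore yield two tuples with equal codes at $b$ times the distance. By doubling, that distance is 0.

For (e), take $B=2$, $e(d)=d$, and $\iota=F_e$. The two equations follow from (4), which also gives $\iota(0)=0$. Suppose $r<r'$ and $\iota(r)\ge\iota(r')$. The first binary digits of $r$ and $r'$ agree, since otherwise $\iota(r)<\frac1b\le\iota(r')$. So $T_2r,T_2r'$ form another such pair at twice the distance. Doubling excludes this. ∎

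### Proof of Lemma 4

Rewrite $G$ so that its atoms are $u\le v$, $u+v=w$, $uv=w$, and predicate symbols applied to variables. Literals are definable from these. In any ordered field,
$$h(r)=\frac12+\frac r{2(1+|r|)}$$
is a definable increasing bijection onto $(0,1)$.

**Step 1: A sentence about the Cantor set.** Construct a first-order sentence $H$ whose variables range over $K$. Its *free symbols* are unary predicates Dom and $I$, relations $\preceq$, Add, and Mul, and the predicate symbols of $G$. Its *fixed atoms* are $u\le v$, $bu=1$, $bv=u$, and $u=z$, with their real meanings. The sentence says:

- **(H1)** Dom is convex in $K$, and $u\le v$ implies $u\preceq v$ on Dom.
- **(H2)** On Dom, the relation $u\preceq v\land v\preceq u$ is a congruence for $\preceq$, Add, Mul, and the predicates of $G$. The quotient is an ordered field $\mathbb F$. Write $\kappa(u)$ for the class of $u$.
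- **(H3)** $I\subseteq\mathrm{Dom}$. Some $u\in I$ has $bu=1$ and $h(\kappa u)=\frac12$. Each $u\in I$ has a $v\in I$ with $bv=u$ and $h(\kappa v)=h(\kappa u)/2$.
- **(H4)** Some $u\in\mathrm{Dom}$ has $u=z$ and satisfies $\neg G(h(\kappa u))$ in $\mathbb F$.

Write $H$ with $\neg,\land,\exists$ and variables $v_1,\dots,v_n$, where $n$ is at least 2 and at least every arity. This number does not depend on $b$. Use it to fix $m$ and $b$ as in Lemma 11. From now on $z=b^{-k}$.

*If $H$ has a model on the true Cantor set $K$, then $G(2^{-k})$ is not valid.* Let $X\subseteq\mathbb F$ be nonempty and bounded above, without a maximum. If $\kappa(c)$ is an upper bound of $X$, then (H1) puts all of $\kappa^{-1}(X)$ below $c$. The real supremum $s$ of $\kappa^{-1}(X)$ lies in $K$ by compactness, and in Dom by convexity. So $\kappa(s)$ is an upper bound of $X$, and $\kappa(s)\le\kappa(c)$ for every such $c$.

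Thus $\mathbb F$ is complete and hence isomorphic to $\mathbb R$. By (H3), $h(\kappa(b^{-j}))=2^{-j}$ for all $j\ge1$. So (H4) gives an interpretation that refutes $G(2^{-k})$.

*Under the hypothesis $\neg G(2^{-k})$, the calculus proves $H$ on $K$ for suitable definable relations.* The map $\eta=\iota\circ h$ is strictly increasing. Let $I$ be its range, and let Dom consist of the points of $K$ that lie weakly between two points of $I$. On Dom define
$$\kappa(u)=\sup\{r:\eta(r)\le u\}.$$
This map is monotone and satisfies $\kappa(\eta(r))=r$, so it is onto. Pull back order, addition, multiplication, and the predicates of $G$ along $\kappa$. Then (H1) and (H2) hold. Since $h(\kappa(\iota(r)))=r$ for $0<r<1$, Lemma 11(e) gives (H3). It also gives $\iota(2^{-k})=b^{-k}$, and hence (H4).

**Step 2: Clauses with one universal variable.** For $\tau:\{1,\dots,n\}\to\{0,\dots,n\}$, put $\tau\bar u=(u_{\tau(1)},\dots,u_{\tau(n)})$ with $u_0=0$. For $x=\mathrm{code}(\bar u)$, put $x^\tau=\mathrm{code}(\tau\bar u)$. Define digit sets
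$$\Delta_\tau=\{\mathrm{code}(\bar\varepsilon)+m\,\mathrm{code}(\tau\bar\varepsilon):\bar\varepsilon\in\{0,1\}^n\},$$
$$\Delta^j=\{\mathrm{code}(\bar\varepsilon)+m\,\mathrm{code}(\bar\varepsilon'):\bar\varepsilon,\bar\varepsilon'\in\{0,1\}^n\text{ agree outside position }j\}.$$
All these digits are at most $m^2-1\le b-2$.

Introduce the following unary predicates, all false outside $[0,1)$:

- $P_\Delta$ for each digit set $\Delta_*$, $\Delta_\tau$, $\Delta^j$, and $P$ for the digit set $\{0,\dots,m-1\}$;
- $R_\chi$ for each subformula $\chi$ of $H$;
- $R_r$ for each free symbol $r$, and for each fixed atom $r$ read as a binary relation.

A clause $\beta(x,x^\tau)$ abbreviates $\exists y\,(P(y)\land P_{\Delta_\tau}(x+my)\land\beta(x,y))$. Impose these clauses for all $x\in[0,1)$:

1. $P_\Delta(x)\leftrightarrow\bigvee_{d\in\Delta}P_\Delta(bx-d)$ for each digit set, including that of $P$. Also $P(0)$.
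2. $\exists y\,(P(y)\land P_{\Delta_*}(x-y))$.

Impose these clauses for all $x$ with $P(x)$:

3. $R_H(x)$, $\ R_{\neg\chi}(x)\leftrightarrow\neg R_\chi(x)$, and $R_{\chi\land\xi}(x)\leftrightarrow R_\chi(x)\land R_\xi(x)$.
4. For $\chi\equiv\exists v_j\,\xi$, three clauses:
   - $R_\chi(x)\to\exists y\,(P(y)\land P_{\Delta^j}(x+my)\land R_\xi(y))$;
   - $R_\xi(x)\to R_\chi(x)$;
   - $R_\chi(x)\leftrightarrow R_\chi(x^\tau)$, where $\tau$ sets position $j$ to zero and keeps the others.
5. For an atom $\chi\equiv r(v_{i_1},\dots,v_{i_l})$: $R_\chi(x)\leftrightarrow R_r(x^\tau)$ with $\tau=(i_1,\dots,i_l,0,\dots,0)$.
6. For a fixed atom $r(u,v)$: $R_r(x)\leftrightarrow r(x-2x^\tau,x^\tau)$ with $\tau=(2,0,\dots,0)$.

Each clause is linear and has at most one existential quantifier.

*Any model of the clauses over $\mathbb R$ gives a model of $H$ on $K$.* Iterating clause 1 shows $P_\Delta\subseteq K_\Delta$ and $P\subseteq Z$. Clause 1 also puts every element of $Z$ with a terminating expansion into $P$.

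Any other $x\in Z$ has exactly one base-$b$ expansion. Clause 2 writes it as $y+w$ with $y\in P\subseteq Z$ and $w\in K_{\Delta_*}$. Adding digitwise causes no carries, so it yields that expansion. Since the digits of $x$ are below $m$, this forces $w=0$. Hence $x\in P$, and $P=Z$.

For $x,y\in Z$ with digits $x_i,y_i$, the digits of $x+my$ are $x_i+my_i$. So $P_{\Delta_\tau}(x+my)$ forces $y=x^\tau$. Likewise, $P_{\Delta^j}(x+my)$ forces the coded tuples to agree outside position $j$.

Interpret $r(u_1,\dots,u_l)$ by $R_r(\mathrm{code}(u_1,\dots,u_l,0,\dots,0))$. Clause 6 gives the fixed atoms their real meanings, because $x=u+2v$ has $x^\tau=v$. Induction on $\chi$ now shows
$$R_\chi(\mathrm{code}(\bar u))\quad\text{iff}\quad\chi\text{ holds of }\bar u\text{ in }K.$$
Atoms and connectives use clauses 5 and 3. For $\exists v_j\,\xi$, the first part of clause 4 gives the forward direction. For the converse, the second part gives $R_\chi$ at the witnessing tuple, and the third transfers it to $\bar u$. Finally, $R_H$ shows that $H$ holds.

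*In the calculus, definable relations satisfying $H$ give definable predicates satisfying the clauses.* Take $P=Z$ and $P_\Delta=K_\Delta$. By Lemma 11(d), the predicates $R_\chi$ and, for free symbols, $R_r$ can be defined at $\mathrm{code}(\bar u)$ as the truth of $\chi$ and $r$ at $\bar u$. Define $R_r$ for fixed atoms by clause 6.

Clauses 1 and 2 follow from Lemma 11(a) and (c). Lemma 11(b) proves $K_{\Delta_\tau}(x+mx^\tau)$. It also proves $K_{\Delta^j}(x+my)$ whenever the tuples coded by $x$ and $y$ agree outside position $j$. With these witnesses, clauses 3–6 are first-order consequences of the definitions.

**Step 3: One predicate and one clause.** Number the unary predicates $0,1,\dots,s$, and replace the $i$-th one at $\lambda$ by $0\le\lambda<1\land p(\lambda+i)$. Every family of subsets of $[0,1)$ arises in this way, and a definable family arises from a definable $p$.

Write the clauses as $\forall x\in[0,1)\,\exists y\,\beta_l(x,y,z)$ for $l=0,\dots,t$, and put
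$$\psi\equiv\neg\bigwedge_{l\le t}\big(l\le x<l+1\to\beta_l(x-l,y,z)\big).$$
Then $\forall x\exists y\,\neg\psi$ is provably equivalent to the conjunction of the clauses. The matrix $\psi$ is guarded, has integer coefficients, and mentions $z$ only in inequalities.

If $\exists x\forall y\,\psi(x,y,b^{-k})$ is not valid, Steps 2 and 1 refute $G(2^{-k})$. In the calculus, Steps 1 and 2 give a uniform substitution $\sigma$ for $p$, without free variables, such that Arch and Ded prove
$$\neg G(2^{-k})\ \to\ \sigma\big(\forall x\exists y\,\neg\psi(x,y,b^{-k})\big).$$
Applying US with $\sigma$ to the premise $\exists x\forall y\,\psi(x,y,b^{-k})$ therefore proves $G(2^{-k})$. Soundness gives the remaining direction of the first claim. ∎

### Proof of Theorem 8

In each of the four cases, the set of valid sentences is $\Pi^1_1$.

(a) Consider $\forall\bar u\,\exists\bar v\,\chi$. For fixed real $\bar a$, the instances $\neg\chi(\bar a,\bar c)$, with $\bar c$ real, are propositional formulas in atoms $r(\bar d)$ indexed by real tuples. By propositional compactness, the sentence is valid iff, for every $\bar a$, there is a $j$ such that some $j$ instances are jointly unsatisfiable.

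For fixed $j$, joint unsatisfiability depends only on the arithmetic atoms and on the equalities between argument tuples. So the existence of such instances is an effectively given semialgebraic condition on $\bar a$. Validity is therefore $\Pi^1_1$.

(b) Validity is decidable by Tarski's theorem.

(c) Up to isomorphism, $(\mathbb R,+,1)$ is the only $\mathbb Q$-vector space of cardinality continuum with a distinguished nonzero vector. By Löwenheim–Skolem, a sentence is thus satisfiable over $\mathbb R$ iff it is consistent with the axioms of such vector spaces. So validity is recursively enumerable.

(d) The real order is homogeneous, so literals can be replaced by universally quantified variables in the same order. Validity is then decidable by Burgess–Gurevich.

The class $\Pi^1_1$ is closed under finite unions, bounded conjunctions, and number quantifiers. Hence the formulas provable from $\Gamma$ and the tautologies of $L$ form a $\Pi^1_1$ set, and they are all valid. The translation in Corollary 7 reduces true second-order arithmetic to validity of formulas without differential equations or uninterpreted symbols. True second-order arithmetic is not $\Pi^1_1$, so one of these valid formulas is unprovable. ∎

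### Proof of Theorem 10

Call a vector field *simple* if its coordinates can be partitioned into possibly empty blocks $X_0,\dots,X_l$ such that:

- $|X_0|\le d$;
- the components for $X_i$ depend only on $X_0\cup\dots\cup X_i$;
- for $i\ge1$, these components are affine in $X_i$.

Modify the semantics as follows. At a given state, a differential equation system determines a vector field by fixing its non-evolving variables. If that field is not simple, allow only the runs of duration zero.

The bound effect and coincidence properties of [1] persist for the syntactic variable sets, since the field depends only on the free variables and symbols of the system. An admissible substitution instance has the same field as the original system has in the adjoint interpretation. So the uniform substitution lemmas of [1] persist too. Thus US, the instances of the axiomatic rules, and renaming remain sound. Axioms without differential equations are unaffected.

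The axioms DW, DC, DE, and DI of [1] each concern a single vector field. They hold both for the usual runs and for the runs of duration zero. Axiom DS concerns constant fields, which are simple.

For DG, the system $\bar x'=f(\bar x)$ is simple iff its extension by $\bar y'=a(\bar x)\bar y+b(\bar x)$ is. In one direction, append $\bar y$ as a block. In the other, intersect all blocks with $\bar x$. If both systems are simple, DG has its usual meaning. If neither is, both sides say that the evolution domain implies the postcondition initially.

All fields of dimension at most $d$ are simple, so the allowed premises remain valid. Consequently everything provable from them is valid in the modified semantics.

The field in the theorem is not simple. Some coordinate $x_i$ lies outside $X_0$, and $\theta$ is not affine in $x_i$. So the system cannot leave the origin in the modified semantics, and the formula is false there. ∎
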